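# Welfare in Multi-Agent Contracts via Greedy Peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires a team from $n$ agents and pays its members in shares of the value $f(S)$ that they create. Aharoni, Hoefer and Talgam-Cohen proved that if $f$ is XOS, one can efficiently find a team that leaves the principal a constant fraction of the optimal welfare. Their factor is $188$ with demand queries, and $468$ for submodular $f$ with value queries. Their proof nests three algorithms and rests on a scaling lemma for XOS functions.

We give a self-contained proof of about one page. The algorithm takes a demand set, repeatedly deletes the agent with the smallest ratio of marginal contribution to square-root cost, and keeps the best team it sees. The analysis needs a single lemma and does not use the scaling lemma. With an $a$-demand oracle the factor is $1+48/a^2$, so the two constants above become $49$ and $122$. A short additional argument bounds the welfare-utility gap for XOS by $6.22$.

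## 1 Introduction

When effort is hidden, a principal must pay her agents more than their costs to keep them from free-riding. She therefore keeps only part of the welfare that a team creates. The main theorem of Aharoni, Hoefer and Talgam-Cohen [1, Theorem 4.1] says that for XOS value functions she can still secure a constant fraction of the optimal welfare, in polynomial time. This paper gives a simpler proof of that theorem.

**Setting.** Agent $i$ can work at cost $c_i$, and a team $S$ of working agents creates value $f(S)$. A member $i$ works if his share of the value is at least $c_i/f(i:S)$, where $f(i:S)$ is his marginal contribution. The team is *feasible* if the sum $\rho(S)$ of these shares is at most $1$. Its *welfare* is its value minus its cost, and its *utility* for the principal is $(1-\rho(S))f(S)$.

### 1.1 Research Question

A demand query at prices proportional to $\sqrt{c_i}$ finds a valuable team [5]. This team may be too expensive to incentivize, and then it has to be shrunk. For XOS functions this is the difficult step, because removing one agent can destroy the marginal contributions of others.

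The proof in [1] handles the step by importing the scaling lemma of [5]. That lemma finds a subset whose value lies in a prescribed window and whose marginals are all comparable to the original ones. A second algorithm prepares a valid input for the lemma, using welfare-minimal sets, domain extensions and a notion of $\kappa$-boundedness. A third calls the second on varying domains. Its analysis classifies agents both as light or heavy and as cheap or expensive, and tunes four parameters.

**Question 1.** *Can one greedy rule, analyzed from first principles, do all of this work?*

### 1.2 Our Contribution

We show that it can. Table 1 lists the resulting guarantees.

| Upper bounds | In [1] | Here |
|---|---|---|
| Approximation, XOS, $a$-demand oracle | $O(1)$ | $1+48/a^2$ (Thm. 3.1) |
| Approximation, XOS, exact demand oracle | $188$ | $49$ (Cor. 3.1) |
| Approximation, submodular, value oracle | $468$ | $122$ (Cor. 3.2) |
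| Welfare-utility gap, XOS | $188$ | $6.22$ (Prop. 4.1) |

*Table 1: Each entry bounds the ratio of the optimal welfare to the principal's utility.*

**The idea.** Write $p(T)=\sum_{i\in T}\sqrt{c_i}$, and always delete the agent who minimizes $f(i:T)/\sqrt{c_i}$. The resulting chain of teams has two properties.

1. The density $f(T)/p(T)$ never decreases along the chain.
2. The team in the chain that maximizes $f(T)-2p(T)^2$ has total share at most $1/2$.

By the first property, the quadratic term shrinks faster than the value, so $f-2p^2$ is large somewhere in the chain. The second property turns this into utility. We never compare marginals with their original values, and we need no upper bound on the value of the final team. These are the two guarantees that the scaling lemma was needed for.

**Paper organization.** Section 2 gives the model. Section 3 proves the theorem and extends it to a stronger benchmark. Section 4 sharpens the gap and is not needed for the theorem.

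### 1.3 Related Work

**Relation to multi-agent contracts for XOS.** Like [1], we work in the framework of Dütting, Ezra, Feldman and Kesselheim [5]. From them we take the square-root prices, inequality (1), the Cauchy–Schwarz step (3), the separate treatment of agents whose share exceeds $1/2$, and the geometric search over scales. We reprove what we use. Their scaling algorithm also deletes agents by smallest ratio, with the initial marginals as denominators. What differs here is the use of $\sqrt{c_i}$ as the denominator, and the analysis through density and $f-2p^2$.

Feldman, Gal-Tzur, Ponitka and Schlesinger [8] reach constant factors for welfare by a reduction to the algorithm of [5]. The reduction adds a downsizing lemma, proved by bag-filling and pruning. Dütting, Ezra, Feldman and Kesselheim [6] prove an existential scaling lemma by maximizing the potential of the agents' game. Our choice of a maximizer is in the same spirit, but it ranges over a chain of at most $n+1$ sets.

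**Additional works.** For submodular $f$, Feldman, Schlesinger and Shani [9] refine square-root pricing by guessing the optimal payment as well as the optimal value. They approximate the optimal *utility* within $3.287$ using demand queries and within $6.128+\varepsilon$ using value queries. Combined with the submodular gap of $5$ from [1], this gives a better constant than our Corollary 3.2. Their results are not stated for XOS.

Greedy peeling is a classical method for finding dense subgraphs [2, 3]. The unweighted form of our density step is noted in [1, Appendix B]. In other contract models, deletion by smallest marginal is used in [4], and pruning is analyzed through a potential with a squared term in [7].

## 2 Model

**Instance.** An instance consists of a monotone value function $f:2^{[n]}\to\mathbb R_+$ with $f(\emptyset)=0$, and costs $c_i$. We write $i$ for $\{i\}$ and assume, as in [1], that $0<c_i\le f(i)$. For $i\in S$ let $f(i:S)=f(S)-f(S\setminus i)$. For a vector $x$ let $x(S)=\sum_{i\in S}x_i$. Throughout, $p_i=\sqrt{c_i}$.

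**Shares, utility and welfare.** The total share, utility and welfare of a team $S$ are
$$
\rho(S)=\sum_{i\in S}\frac{c_i}{f(i:S)},\qquad g(S)=(1-\rho(S))f(S),\qquad w(S)=f(S)-c(S).
$$
If some marginal is zero, then $\rho(S)=\infty$ and $g(S)=-\infty$. Since $f(i:S)\le f(S)$, we have $g(S)\le w(S)$, with equality for singletons.

**Feasibility and benchmarks.** A team is *$b$-feasible* if $\rho(S)\le b$, and *feasible* if $\rho(S)\le1$. The maxima of $w$ and $g$ over feasible teams are $OPT(w)$ and $OPT(g)$. The *welfare-utility gap* of a class of instances is the least $K$ such that $OPT(w)\le K\cdot OPT(g)$ throughout the class.

**Value functions.** The function $f$ is *XOS* if it is a maximum of finitely many additive functions. We use only one consequence of this:
$$
\sum_{i\in T}f(i:S)\le f(T)\qquad\text{for all }T\subseteq S. \tag{1}
$$
To prove it, take an additive $\ell\le f$ with $\ell(S)=f(S)$. Then $f(i:S)\le \ell(S)-\ell(S\setminus i)=\ell(i)$, and summing over $T$ gives at most $\ell(T)\le f(T)$. The case $T=\{i\}$ says that deleting $i$ from any team loses at most $f(i)$ in value.

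**Oracle access.** A value oracle returns $f(S)$. For $a\in(0,1]$, an *$a$-demand oracle* takes prices $q\ge0$ and returns a set $Z$ with
$$
f(Z)-q(Z)\ge a f(T)-q(T)\qquad\text{for every }T.
$$
An exact demand oracle is the case $a=1$. We can restrict a query to a set $L$ by pricing all other agents above $f([n])$. Taking $T=\emptyset$ then shows that $Z\subseteq L$.

## 3 Welfare Approximation for XOS

**Theorem 3.1.** *Let $f$ be XOS and let $a\in(0,1]$. Algorithm 1 returns a feasible team whose utility $G$ satisfies*
$$
OPT(w)\le\Big(1+\frac{48}{a^2}\Big)G.
$$
*It runs in time polynomial in $n$, using value queries and at most $\log_2 n$ queries to an $a$-demand oracle.*

Setting $a=1$ gives the first corollary.

**Corollary 3.1.** *For XOS value functions, a team with utility at least $OPT(w)/49$ can be found in polynomial time with value and demand queries. In particular, the welfare-utility gap is at most $49$.*

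Monotone submodular functions are XOS [11]. For them, a $(1-1/e)$-demand oracle can be implemented in polynomial time with value queries [10, 12]. These two facts, which [1] uses for the same purpose, give the second corollary.

**Corollary 3.2.** *For submodular value functions, a team with utility at least $OPT(w)/122$ can be found in polynomial time with value queries.*

### 3.1 Approximation Algorithm

To *peel* a set $Z$, start from $T=Z$ and repeatedly delete an agent $i\in T$ that minimizes $f(i:T)/p_i$, breaking ties arbitrarily. The sets visited, from $Z$ down to $\emptyset$, form the *chain* of $Z$.

> **Algorithm 1: Demand and peel**
>
> 1. Let $s=\max_i w(i)$ and $L=\{i: c_i\le f(i)/2\}$.
> 2. For each $y=2^k s$ with $k=1,\dots,\lfloor\log_2 n\rfloor$, obtain an $a$-demand set $Z\subseteq L$ at prices $\sqrt{6y}\,p_i$, and peel it.
> 3. Among all singletons and all sets in these chains, return one of largest utility.

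We call the agents in $L$ *light*. Each of them satisfies $f(i)\le 2w(i)\le 2s$. The analysis rests on the following lemma, which is proved in Section 3.2.

**Lemma 3.1 (Peeling).** *Let $f$ be XOS and let $y>0$. Suppose that $f(i)\le y$ for all $i\in Z$, and that $f(Z)-\sqrt{6y}\,p(Z)\ge y$. Then the chain of $Z$ contains a team $U$ with $g(U)\ge y/3$.*

*Proof of Theorem 3.1.* Peeling a set and evaluating $g$ along its chain takes $O(n^2)$ value queries and operations, which gives the running time. Singletons are candidates, so $G\ge s\ge0$. In particular, the output is feasible.

Let $S$ be any feasible team. Let $R=S\cap L$ and $F=f(R)$, and note that $F\le 2ns$. An agent $i\in S\setminus L$ has share $c_i/f(i:S)\ge c_i/f(i)>1/2$, so there is at most one such agent. Hence
$$
w(S)\le F+\sum_{i\in S\setminus L}\big(f(i)-c_i\big)\le F+s. \tag{2}
$$
Let $\sigma=\sum_{i\in R}c_i/f(i:S)$, which is at most $1$. By Cauchy–Schwarz and (1),
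$$
p(R)^2\le \sigma\sum_{i\in R}f(i:S)\le\sigma F. \tag{3}
$$

Put $Y=a^2F/8$. By (2), it suffices to show that $F\le 48G/a^2$, that is, $Y\le 6G$. This is clear if $Y\le 2s$. Otherwise $2s<Y\le ns$, so the algorithm tries some $y$ with $Y/2<y\le Y$. For this $y$ we have $\sqrt F\ge a\sqrt F\ge\sqrt{8y}$. Comparing the demand set $Z$ with $R$ and using (3), we get
$$
f(Z)-\sqrt{6y}\,p(Z)\;\ge\; aF-\sqrt{6yF}\;=\;\sqrt F\,\big(a\sqrt F-\sqrt{6y}\big)\;\ge\;(8-\sqrt{48})\,y\;>\;y. \tag{4}
$$
Every $i\in Z$ is light, so $f(i)\le 2s\le y$. Lemma 3.1 now gives $G\ge y/3>Y/6$. ∎

### 3.2 Proof of Lemma 3.1

**Overview.** Let $\Phi(T)=f(T)-2p(T)^2$. We first find a team in the chain on which $\Phi$ is large. We then show that the team in the chain on which $\Phi$ is largest is cheap to incentivize.

*Proof of Lemma 3.1.* For nonempty $T$, let $r(T)=\min_{j\in T}f(j:T)/p_j$. Thus $f(j:T)\ge r(T)p_j$ for all $j\in T$, with equality for the agent that peeling deletes. Substituting this into (1) and into the definition of $\rho$ gives
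$$
r(T)\le\frac{f(T)}{p(T)}\qquad\text{and, if } r(T)>0,\qquad \rho(T)\le\frac{p(T)}{r(T)}. \tag{5}
$$

*Step 1: $\Phi$ is large somewhere.* If $i$ is deleted from $T$, the first inequality in (5) gives
$$
f(T\setminus i)=f(T)-r(T)p_i\ge \frac{f(T)}{p(T)}\,p(T\setminus i).
$$
So the inequality $f(T)\ge\sqrt{6y}\,p(T)$, which holds for $T=Z$, holds along the whole chain.

Since $f(Z)\ge y>f(\emptyset)$, there is a last set $T$ in the chain with $f(T)\ge y$, and it is nonempty. The next deletion loses at most $y$, so $y\le f(T)\le 2y$. Therefore
$$
\Phi(T)\;\ge\; f(T)-\frac{f(T)^2}{3y}\;=\;\frac{2y}{3}+\frac{(f(T)-y)(2y-f(T))}{3y}\;\ge\;\frac{2y}{3}.
$$

*Step 2: the maximizer is cheap.* Let $U$ maximize $\Phi$ over the chain. Then $\Phi(U)\ge 2y/3>0$, so $U$ is nonempty. Let $i$ be the agent deleted from $U$. The inequality $\Phi(U)\ge\Phi(U\setminus i)$ gives
$$
r(U)\,p_i=f(i:U)\;\ge\;2p(U)^2-2\big(p(U)-p_i\big)^2\;=\;2p_i\big(2p(U)-p_i\big)\;\ge\;2p_i\,p(U).
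$$
Thus $r(U)\ge 2p(U)$, and the second inequality in (5) gives $\rho(U)\le1/2$. We conclude that
$$
g(U)\ge f(U)/2\ge\Phi(U)/2\ge y/3. \qquad ∎
$$

This completes the proof of Theorem 3.1.

*Remark.* Exact square roots are not needed. Round each $p_i$ and $\sqrt{6y}$ up to a rational number, by a factor of at most $1.005$. The proof of Lemma 3.1 is unaffected, since (5) uses only $c_i\le p_i^2$. Inequality (4) also survives, since $8-1.005^2\sqrt{48}>1$.

### 3.3 A Stronger Benchmark

In [1] the guarantee is extended to the welfare of $b$-feasible teams for $1\le b\le 2-\Theta(1)$. The proof above covers every $b\ge1$, with no change to the algorithm.

**Proposition 3.1.** *In the setting of Theorem 3.1, for every $b\ge1$, every $b$-feasible team $S$ satisfies $w(S)\le b\,(2+48/a^2)\,G$.*

*Proof.* Fewer than $2b$ members of $S$ lie outside $L$, so (2) becomes $w(S)\le F+2bs$. Inequality (3) holds with $\sigma\le b$. Put $Y=a^2F/(8b)$. For a tested value $y$ with $0<y\le Y$, the left side of (4) is at least
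$$
\sqrt F\,\big(a\sqrt F-\sqrt{6by}\big)\ge(8-\sqrt{48})\,by>y.
$$
As before, it follows that $Y\le 6G$, that is, $F\le 48bG/a^2$. ∎

## 4 Welfare-Utility Gap for XOS: An Upper Bound of 6.22

To bound the gap we need no demand query, because we can peel the light part of the optimal team itself. For comparison, [1] gives a lower bound of $4$ for additive functions and an upper bound of $16+o(1)$ for symmetric XOS functions.

**Proposition 4.1.** *The welfare-utility gap for XOS value functions is at most $6.22$.*

*Proof.* Let $S$ be feasible, and define $s,L,R,F,\sigma$ as in Section 3.1. If $OPT(g)=0$, then $s=F=0$, and $w(S)\le0$ by (2). Otherwise scale $f$ and $c$ so that $OPT(g)=1$, which gives $s\le1$. By (2) we may assume $F>1$. Every $i\in R$ has $f(i:S)\le f(i)\le2$, so $c(R)\le2\sigma$.

Let $h(x)=x-1-\ln x$ for $x\ge1$, and $h(x)=0$ for $x\le1$. This function is convex, with $h'(x)=\max\{0,1-1/x\}$ for $x>0$.

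Consider a step that deletes $i$ from $T$ in the chain of $R$. If $r(T)>0$, then $g(T)\le1$ and (5) give
$$
1-\frac1{f(T)}\le\rho(T)\le \frac{p(T)}{r(T)}.
$$
Hence $h'(f(T))\,r(T)\le p(T)$, and this also holds when $r(T)=0$. By convexity,
$$
h(f(T))-h(f(T\setminus i))\;\le\; h'(f(T))\,r(T)\,p_i\;\le\; p_i\,p(T)\;=\;\frac{p(T)^2-p(T\setminus i)^2+c_i}{2}.
$$
Summing along the chain and applying (3), we obtain
$$
F-1-\ln F\le\frac{\sigma F+c(R)}{2}. \tag{6}
$$

**Case 1: $S=R$.** Here $w(S)=F-c(R)$, with $\sigma\le1$ and $c(R)\le2$. So (6) gives
$$
w(S)\le2+2\ln F\le2+2\ln(w(S)+2).
$$
The function $x-2-2\ln(x+2)$ is increasing for $x\ge0$ and positive at $x=6.22$. Hence $w(S)<6.22$.

**Case 2: $S\ne R$.** The agent outside $L$ takes a share above $1/2$, so $\sigma<1/2$ and $c(R)<1$. Now (6) gives $\tfrac34F-\ln F\le\tfrac32$, which fails for all $F\ge4$. Hence $F<4$, and $w(S)<5$ by (2). ∎
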